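\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restated}{Theorem~\ref{thm:lower} (restated)}

\newcommand{\YY}[1]{\mathsf{YY}_{#1}}
\newcommand{\ov}{\overrightarrow}
\newcommand{\Cb}{C_{\mathrm{back}}}

\title{Odd Yao-Yao Graphs Have Polynomial Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Li and Zhan proved that the Yao-Yao graphs $\YY{2k+1}$ are not spanners, and left open how fast the stretch factor can grow with the number $n$ of points. We show that the growth is polynomial. For every $k\ge1$ there is $c_k>0$ such that, for every $n$, the graph $\YY{2k+1}$ of some $n$-point set is a path with stretch factor $\Omega(n^{c_k})$. With the known upper bound, the worst-case stretch factor is therefore $n^{\Theta(1)}$ for each fixed $k\ge3$. The lower bound does not need equal cones. It holds whenever no two cone boundaries are opposite, which answers a question of Li and Zhan in the negative. We also prove an upper bound of $n^{O(1/\sqrt{\log k})}$, so the exponent cannot be made independent of $k$.
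\end{abstract}

\section{Introduction}

Let $\mathcal P$ be a finite set of points in the plane, and let $G$ be a graph on $\mathcal P$ whose edges are weighted by Euclidean length. The \emph{stretch factor} of $G$ is the largest ratio, over distinct $u,v\in\mathcal P$, of the shortest-path distance from $u$ to $v$ to $|uv|$. A class of graphs is a \emph{spanner} if its stretch factors are bounded by a constant.

Yao graphs~\cite{FJ,Yao} are a classical source of sparse spanners, but their degrees are unbounded. Li, Wan, Wang and Frieder~\cite{LWWF} added a second pruning step to bound the degree. We define the resulting graph for cones that need not be equal.

\begin{defn}[Cone System]
A \emph{cone system} is a partition of the plane, by finitely many \emph{boundary rays} from the origin, into cones of angle less than $\pi$. It is \emph{skew} if no two boundary rays are opposite.
\end{defn}

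\begin{defn}[Yao-Yao Graph]
Translate a cone system to each point of $\mathcal P$.
(1)~For each point $u$ and each cone at $u$ containing other points, draw a \emph{Yao edge} $\ov{uv}$ to a nearest such point $v$.
(2)~For each point $v$ and each cone at $v$, keep only a shortest Yao edge arriving at $v$ from that cone.
The edges kept, regarded as undirected, form the \emph{Yao-Yao graph}. For $k$ equal cones it is denoted by $\YY{k}$.
\end{defn}

A point on a boundary ray at $u$ may be counted in either adjacent cone, and ties may be broken arbitrarily. We call any such execution of the two steps a \emph{run}. Our theorems hold for all runs.

It was long conjectured that $\YY{k}$ is a spanner for all large $k$. Bauer and Damian~\cite{BD} proved this for $\YY{6k}$ with $k\ge6$, Damian~\cite{D} added $\YY{30}$, and Li and Zhan~\cite{LZ} proved it for $\YY{2k}$ with $k\ge42$. Special examples rule out six or fewer cones~\cite{Barba,DMP,Molla}. Jin, Li and Zhan~\cite{JLZ} then refuted the conjecture by showing that no $\YY{2k+1}$ is a spanner.

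Their theorem gives no rate in terms of the number of points. The stretch factor of their instances is exponential in the depth of a recursion, but the number of points can be squared from one segment to the next within a single level. To our knowledge, no polynomial lower bound was known for any number of cones above six. Our main result supplies one for every odd number.

\begin{thm}\label{thm:lower}
For every skew cone system there is $c>0$ such that, for every $n\ge2$, some set of $n$ points has a Yao-Yao graph that is a path with stretch factor at least $\frac12(n-1)^c$. In particular this holds for $\YY{2k+1}$ for every $k\ge1$, with $c=c_k\ge(k+1)^{-O(k^3)}$.
\end{thm}

Li and Zhan~\cite{LZ} asked whether Yao-Yao graphs with unequal cones are spanners once all cones are narrow. By Theorem~\ref{thm:lower}, they are not in general. Indeed, an arbitrarily small perturbation of the boundary rays of $\YY{2k}$ destroys the spanner property.

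Schindelhauer, Volbert and Ziegler~\cite{SVZ} proved that for each $k>6$ there is a constant $t$ such that any two points $u,v$ are joined in $\YY{k}$ by a path whose squared edge lengths sum to at most $t|uv|^2$. By the Cauchy--Schwarz inequality, the stretch factor is $O(\sqrt n)$. We improve this for narrow cones.

\begin{thm}\label{thm:upper}
Suppose that all cones have angle at most $\theta\le e^{-17}$, and let $\varepsilon=3/\sqrt{\ln(1/\theta)}$. There is $t=t(\theta)$ such that any two points $u,v$ are joined in the Yao-Yao graph by a path whose edges $e$ satisfy $\sum_e|e|^{1+\varepsilon}\le t|uv|^{1+\varepsilon}$. Consequently, the stretch factor on $n$ points is at most $tn^{\varepsilon}$.
\end{thm}

\begin{cor}
For fixed $k\ge3$, the worst-case stretch factor of $\YY{2k+1}$ on $n$ points is $\Omega(n^{c_k})$ and $O(n^{C_k})$, where $c_k>0$, $C_k\le1/2$ and $C_k=O(1/\sqrt{\log k})$.
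\end{cor}

This determines the growth up to the constant in the exponent. We do not determine that constant, and our two bounds on it are far apart.

\paragraph{Related Work.}
Eppstein~\cite{E} used fractal curves to show that $\beta$-skeletons have unbounded stretch factor. Such curves also separate spanners from \emph{weak spanners}, in which a path need only stay in a disk of radius $O(|uv|)$~\cite{SVZ}. The graphs $\YY{k}$ with $k>6$ are weak spanners~\cite{GLSV,SVZ}, and the walk in Section~\ref{sec:upper} follows the idea of that proof.

We take three ideas from~\cite{JLZ}: lengthening a segment by sawteeth, building the teeth in order while projecting earlier points onto later teeth, and exploiting the fact that the reverse of a cone boundary is not a boundary. The new ingredient that yields a polynomial bound is the cage of Section~\ref{sec:cage}. Our proofs do not rely on any result of~\cite{JLZ}. Some even cases between $8$ and $82$ cones are still open (see~\cite{DIW}), and we do not settle them.

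\section{Overview of the Construction}

We build polygonal paths, called \emph{strands}, that are their own Yao-Yao graphs. Replacing a segment by sawteeth multiplies its length by a constant greater than one, but it creates Yao edges between different teeth. In a skew system, and for flat enough teeth, all such edges point forward. Each of them can be removed by placing a short edge where it lands.

This repair is expensive. Every point of an earlier tooth may force a cut in each later tooth, and every part between two cuts needs its own recursive copy. One level of recursion thus raises the number of points to a power, while multiplying the length only by a constant. We avoid repeating this cost in three steps.

\begin{enumerate}
\item We surround a segment, called a \emph{slot}, by a double spiral, called a \emph{cage}. Any point later inserted in the slot has a cage point in each of its cones. It sends no Yao edge out of the cage, so it forces no cuts. The slot is only a small constant fraction of the cage.
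\item We apply the sawtooth step to cages a constant number of times, until the total length of the slots is twice the distance between the endpoints. The resulting path has a huge but constant number $N$ of edges.
\item We substitute this path into its own slots. Each substitution doubles the length and multiplies the number of edges by at most $N$.
\end{enumerate}

All the analysis of Yao-Yao edges is in one gluing lemma, proved in Section~\ref{sec:strand}. Sections~\ref{sec:cage}, \ref{sec:teeth} and~\ref{sec:length} carry out the three steps. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Strands}\label{sec:strand}

\subsection{Some Basic Concepts}

Fix a skew cone system. A direction is \emph{critical} if it or its reverse is the direction of a boundary ray. Choose an integer $M$ and set $\beta=\pi/M$, so that every closed interval of directions of length $3\beta$ contains at most one critical direction. There are at least six critical directions, so $3\beta<\pi/3$.

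Choose $d_0$ so that none of the directions $d_0+j\beta$, $j\in\mathbb Z$, is critical, and call these directions \emph{admissible}. Finally, choose $0<\alpha\le\beta/8$ so that every admissible direction is at angle at least $4\alpha$ from every critical direction.

For $2k+1$ equal cones with a horizontal boundary ray, the critical directions are the multiples of $\pi/(2k+1)$, and we take
\begin{equation}\label{eq:param}
M=4(2k+1),\qquad d_0=\beta/2,\qquad \alpha=\beta/8.
\end{equation}

For a segment $AB$, let $R(AB)$ be the closed rhombus of points $p$ with $\angle pAB\le\alpha$ and $\angle pBA\le\alpha$. The \emph{base} of a polygonal path is the segment joining its ends.

\begin{defn}[Strand]
A polygonal path with distinct vertices and base $AB$ is a \emph{strand} if the following hold.
\begin{itemize}
\item[(S1)] The base has an admissible direction, and all vertices lie in $R(AB)$.
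\item[(S2)] In every run on its vertices, each of two consecutive vertices is the unique nearest point in its cone at the other, and no edge between non-consecutive vertices is kept.
\end{itemize}
\end{defn}

By (S2), the Yao-Yao graph of a strand is exactly the path. A single edge with an admissible direction is a strand. Reversal, translation and positive scaling preserve strands.

\subsection{Gluing Strands}

Let $d$ be admissible, and let $I=[d-\beta-\alpha,\ d+\beta+\alpha]$. This interval contains at most one critical direction. Since the system is skew, at least one of $I$ and $I+\pi$ contains no boundary direction. We always orient $d$, replacing it by $d+\pi$ if necessary, so that $I+\pi$ contains none. Then $I+\pi$ lies in the interior of a single cone $\Cb$. This is our only use of skewness.

Let $h$ be a critical direction closest to $d$. No direction other than $h$ can be a boundary direction in $I$. The \emph{height} of a point is its coordinate perpendicular to $h$. No direction within $\alpha$ of an admissible one is parallel to $h$. Hence the heights of the vertices of a strand lie between the heights of its ends.

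Consider paths $P_1,\dots,P_r$, called \emph{pieces}, where $P_i$ runs from $A_{i-1}$ to $A_i$. Let $d_i$ be the direction of $\ov{A_{i-1}A_i}$. Each piece is of one of two kinds:
\begin{itemize}
\item a \emph{filled} piece is a strand with $d_i\in\{d-\beta,d,d+\beta\}$;
\item a \emph{bare} piece is a single edge with $d_i$ within $\alpha$ of $d-\beta$, $d$ or $d+\beta$.
\end{itemize}
A vertex $p$ is \emph{exposed} if the interior of some cone at $p$ contains no vertex of a piece through $p$.

\begin{lemma}[Gluing]\label{lm:glue}
Suppose that whenever $p\in P_i$ is exposed, $j>i$, $p\notin P_j$ and $P_j$ is filled, no point of the segment $A_{j-1}A_j$ has the height of $p$. Then the concatenation of $P_1,\dots,P_r$ has distinct vertices and satisfies (S2).
\end{lemma}

\begin{proof}
For $p\in P_i$, each of the vectors $p-A_{i-1}$ and $A_i-p$ is zero or has its direction within $\alpha$ of $d_i$ and in $I$. For $p\in P_i$ and $q\in P_j$ with $i<j$, the vector $q-p$ is a sum of such vectors. Since $I$ is shorter than $\pi/2$, the vertices are distinct, apart from the common ends of consecutive pieces. If $p\ne q$, then $q-p$ has its direction in $I$. So $p$ lies in the interior of the cone $\Cb$ at $q$, while $q$ lies outside the closure of the cone $\Cb$ at $p$. For the same reason,
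\begin{equation}\label{eq:acute}
|pq|^2\ge|pA_l|^2+|A_lq|^2\qquad(i\le l<j).
\end{equation}
Now fix a run on the concatenation.

\medskip\noindent\textbf{Step 1.} \emph{Let $p,q\in P_i$ and $z\notin P_i$. If $q$ and $z$ lie in the same cone $C$ at $p$, then $|pq|<|pz|$.}

Suppose first that $z$ lies on a later piece, so that $C\ne\Cb$. Then $p\ne A_i$, because every other vertex of $P_i$ lies in $\Cb$ at $A_i$. By~\eqref{eq:acute} we have $|pA_i|<|pz|$, which settles the case $q=A_i$.

If $q\ne A_i$, then $P_i$ has at least three vertices, so $d_i$ is admissible. The direction $d_i+\pi$ lies in $\Cb$, at angle at least $4\alpha$ from its boundary. Hence $p-q$ makes an angle of at least $4\alpha$ with $d_i$. In the possibly degenerate triangle $pqA_i$, the angle at $q$ is then at least $3\alpha$, and the angle at $A_i$ is at most $2\alpha$. Thus $|pq|<|pA_i|<|pz|$.

Suppose next that $z$ lies on an earlier piece. Then $C=\Cb$ and $p\ne A_{i-1}$. If $d_i$ is admissible, it lies in the cone opposite to $\Cb$, at angle at least $4\alpha$ from its boundary, so $p-q$ makes an angle of at least $4\alpha$ with $d_i+\pi$. The same argument now applies with $A_{i-1}$ in place of $A_i$.

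\medskip\noindent\textbf{Step 2.} \emph{A Yao edge $\ov{px}$ whose ends lie on no common piece is discarded.}

Let $C$ be the cone at $p$ containing $x$. By Step~1, $C$ contains no other vertex of a piece through $p$. In particular, $p$ is exposed.

Let $P_i$ be the first piece through $p$. If $x$ were on an earlier piece, then $p\ne A_{i-1}$, and both $x$ and $A_{i-1}$ would lie in $\Cb$ at $p$. We have just excluded this. So the first piece $P_j$ through $x$ has $j>i$. The point $w=A_{j-1}$ differs from both $p$ and $x$, and~\eqref{eq:acute} gives
\[
|pw|<|px|\qquad\text{and}\qquad|wx|<|px|.
\]

Suppose that $P_j$ is filled. By hypothesis, $w$ and $x$ lie strictly on the same side of the line through $p$ with direction $h$. Both are seen from $p$ in directions of $I$, so no boundary ray at $p$ separates or contains them. Thus $w\in C$, contradicting the choice of $x$ as a nearest point.

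Therefore $P_j$ is the bare edge $wx$. By Step~1, $\ov{wx}$ is a Yao edge. Both $p$ and $w$ lie in $\Cb$ at $x$, and $|wx|<|px|$. Hence $\ov{px}$ is discarded.

\medskip\noindent\textbf{Step 3.} \emph{Edges within a piece.}

By Step~1, the Yao edges with both ends on $P_i$ are the Yao edges of a run on $P_i$ alone, and a unique nearest point within $P_i$ remains the unique nearest point. If one of these edges is kept, it is a shortest incoming edge in its cone, and so also a shortest one among those within $P_i$. It is therefore kept in some run on $P_i$, so it joins consecutive vertices. This proves (S2).
\end{proof}

\section{Templates and the Cage}\label{sec:cage}

There are $M$ admissible directions modulo $\pi$. A \emph{family} $Q=(Q_d)$ consists of one strand for each of them, where $Q_d$ has a base of direction $d$. To \emph{fill} a segment of direction $d$ with $Q$ is to replace it by the translated and scaled copy of $Q_d$ that has this segment as its base.

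\begin{defn}[Template]
A \emph{template} $T$ consists of a polygonal path $T_d$ with a base of direction $d$, for each admissible $d$ modulo $\pi$. Some edges, all with admissible directions, are marked as \emph{slots}. We require that, for every family $Q$, filling all slots of $T_d$ with $Q$ gives a strand $T_d[Q]$. These strands form the family $T[Q]$.

The \emph{size} of $T$ is the largest number of edges of any $T_d$. Its \emph{weight} is the minimum over $d$ of the total slot length of $T_d$ divided by the length of its base.
\end{defn}

Filling the slots of a template $T$ with the paths of a template $T'$ gives a template $T[T']$, whose slots are those of the copies of $T'$. Indeed, $T[T'][Q]=T[T'[Q]]$.

\begin{defn}[Sealed Template]
A template $T$ is \emph{sealed} if, for all $d$ and $Q$ and every vertex $p$ of $T_d[Q]$ that is not a vertex of $T_d$, the interior of every cone at $p$ contains a vertex of $T_d$.
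\end{defn}

When $T_d[Q]$ is used as a piece and $T$ is sealed, only vertices of $T_d$ can be exposed, however complicated $Q$ may be.

\begin{lemma}[Cage]\label{lm:cage}
There is a sealed template of size $2M+1$ and weight $(\alpha/(2\beta))^M$.
\end{lemma}

\begin{proof}
Let $\eta=\alpha/(2\beta)\le1/16$. Define $Z_d=A_0A_1A_2A_3$ as follows. The base $A_0A_3$ has length $1$ and direction $d$. The only slot is $A_1A_2$. It has length $\eta$, direction $d+\beta$, and the same midpoint as the base.

Every point of $R(A_1A_2)$ is within $\eta/2$ of this midpoint and within $\eta\beta/2$ of the base. From either end of the base, it is therefore seen at an angle to the base whose tangent is at most $\eta\beta/(1-\eta)\le\alpha$. So $R(A_1A_2)\subseteq R(A_0A_3)$, which gives (S1) for $Z_d[Q]$. It also shows that $A_0A_1$ and $A_2A_3$ qualify as bare pieces.

The only vertex that precedes the filled piece and is not on it is $A_0$. It sees every point of $A_1A_2$ in a direction within $\alpha$ of $d$, so no such point has its height. Lemma~\ref{lm:glue} gives (S2). Thus $Z$ is a template.

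Let $G=Z[Z[\cdots Z]]$, with $M$ nested copies of $Z$. It has size $2M+1$ and weight $\eta^M$. Let $p$ be a vertex of $G_d[Q]$ that is not a vertex of $G_d$. Then $p$ is an inner vertex of $M$ nested strands whose ends are vertices of $G_d$. Their bases have directions $d,d+\beta,\dots,d+(M-1)\beta$ modulo $\pi$.

By (S1), $p$ sees one of these ends within $\alpha$ of each of the $2M$ admissible directions. Every cone has angle greater than $3\beta$, so it contains an admissible direction, which is at angle at least $4\alpha$ from its boundary. Hence $G$ is sealed.
\end{proof}

\section{Increasing the Weight by Sawteeth}\label{sec:teeth}

Let $\delta=\beta^2/20$ and $D=\lceil2\beta/(\alpha\delta)\rceil$.

\begin{lemma}\label{lm:teeth}
Let $T$ be a sealed template of weight $\lambda$ and size at most $N$, where $N\ge4$. Then there is a sealed template $T'$ of weight at least $(1+\beta^2/4)\lambda$ and size at most $N^{4D}$.
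\end{lemma}

\begin{proof}
Fix $d$, with orientation and heights as in Section~\ref{sec:strand}. Let $AB$ be a unit segment of direction $d$.

\medskip\noindent\textbf{The construction.}
Keep the first and last parts of $AB$ of length $\delta$ as bare edges. Divide the rest into $D$ equal parts. Replace each part by a tooth with two \emph{walls}, the first of direction $d+\beta$ and the second of direction $d-\beta$. Each wall has length
\[
\ell=\frac{1-2\delta}{2D\cos\beta}\le\frac1D.
\]

Process the $2D$ walls in order from $A$ to $B$. When a wall $W$ is reached, let $H$ be the set of heights of the vertices placed so far, including the first point of $W$. Since $W$ is not parallel to $h$, at most $|H|$ of its points have a height in $H$. Around each of these points choose a closed subsegment of $W$ that contains the point in its interior relative to $W$. Choose the subsegments pairwise disjoint and of total length at most $\delta\ell$, and make them bare edges.

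At most $|H|$ subsegments of $W$ remain, and none of their points, endpoints included, has a height in $H$. Fill each with $T$. This defines $T'_d$, whose slots are those of the copies of $T$.

\medskip\noindent\textbf{$T'$ is a sealed template.}
Let $Q$ be a family. We regard $T'_d[Q]$ as a concatenation of bare edges and of filled pieces that are copies of strands of $T[Q]$.

Every piece on a wall $W$ lies in $R(W)$. A point of $R(W)$ is within $\ell(\beta+\alpha)\le2\beta/D\le\alpha\delta$ of the line $AB$. Its projection onto $AB$ lies between the projections of the ends of $W$, and so is at least $\delta$ from both $A$ and $B$. Thus $R(W)\subseteq R(AB)$, and (S1) holds.

For (S2), let $p$ be exposed, and let $P_j$ be a later filled piece not containing $p$. Let $W$ be the wall of $P_j$. Since $T$ is sealed, $p$ is a vertex of $T'_d$. If $p$ was placed before $W$ was processed, its height is in $H$, and the base of $P_j$ avoids that height. Otherwise $p$ lies on an earlier piece of $W$. Then $A_{j-1}-p$ is a nonzero sum of vectors with directions within $\alpha$ of that of $W$. The height therefore changes strictly from $p$ to $A_{j-1}$, in the same sense as from $A_{j-1}$ to $A_j$. Again the base of $P_j$ avoids the height of $p$. Lemma~\ref{lm:glue} gives (S2).

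A vertex of $T'_d[Q]$ that is not a vertex of $T'_d$ was inserted in a slot of a copy of $T$. Hence $T'$ is sealed because $T$ is.

\medskip\noindent\textbf{Weight and size.}
The bases of the copies of $T$ have total length at least
\[
(1-\delta)\,2D\ell=\frac{(1-\delta)(1-2\delta)}{\cos\beta}\ge(1-3\delta)\Bigl(1+\frac{\beta^2}2\Bigr)\ge1+\frac{\beta^2}4.
\]
This gives the bound on the weight. If $n$ vertices have been placed, the next wall adds at most $n$ bare edges and $n$ copies of $T$, bringing the total to at most $n(N+2)$ vertices. We start with two vertices and finish with one more edge. So $T'_d$ has at most $2(N+2)^{2D}\le N^{4D}$ edges.
\end{proof}

\section{The Length of the Path}\label{sec:length}

\begin{restated}
For every skew cone system there is $c>0$ such that, for every $n\ge2$, some set of $n$ points has a Yao-Yao graph that is a path with stretch factor at least $\frac12(n-1)^c$. For $\YY{2k+1}$ one may take $c=c_k\ge(k+1)^{-O(k^3)}$.
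\end{restated}

\begin{proof}
Let $m$ be the least integer with
\[
(1+\beta^2/4)^m\,(\alpha/(2\beta))^M\ge2.
\]
Start from the cage of Lemma~\ref{lm:cage} and apply Lemma~\ref{lm:teeth} $m$ times. We obtain a template $T$ of weight at least $2$ and size at most
\[
N=(2M+1)^{(4D)^m}.
\]
The number $N$ depends only on the cone system.

Let $Q^0$ be the family of single edges, and let $Q^{j+1}=T[Q^j]$. By induction, every strand of $Q^j$ has at most $N^j$ edges and is at least $2^j$ times as long as its base.

Given $n$, take a strand of $Q^j$ with $j=\lfloor\log_N(n-1)\rfloor$. It has at most $n$ vertices. Append bare edges in the direction of its base, oriented as in Section~\ref{sec:strand}, until there are exactly $n$. The hypothesis of Lemma~\ref{lm:glue} is vacuous, so the Yao-Yao graph is still the path. The two ends of the strand show that the stretch factor is at least
\[
2^j\ge\tfrac12(n-1)^c,\qquad\text{where } c=1/\log_2N.
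\]

The system of $2k+1$ equal cones is skew. With the parameters~\eqref{eq:param}, we have $M=O(k)$, $D=O(k^2)$ and $\alpha/(2\beta)=1/16$. Hence $m=O(k^3)$ and $\log_2N=(k+1)^{O(k^3)}$.
\end{proof}

The instances do not rely on degeneracy. After a sufficiently small perturbation of the points, every run makes choices that were already allowed in some run on the original set. So the Yao-Yao graph is the same path, and the points may be taken in general position.

\section{The Upper Bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. The cone system need not be skew. Put
\[
\kappa=1+\varepsilon,\qquad\rho=e^{-5/\varepsilon},\qquad t=2/\rho.
\]
Since $\ln(1/\theta)\ge17$, we have $\kappa<2$ and $\theta\le\rho<1/10$. Moreover,
\begin{equation}\label{eq:const}
\rho^{\varepsilon}=e^{-5}<\frac1{104},\qquad
\theta^{\varepsilon}=\rho\,e^{-\frac43\sqrt{\ln(1/\theta)}}<\frac{\rho}{224}.
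\end{equation}
If $x$ and $b$ lie in one cone at $a$ and $|ax|\le|ab|$, then passing through the point of $ab$ at distance $|ax|$ from $a$ gives
\begin{equation}\label{eq:yao}
|xb|\le|ab|-(1-\theta)|ax|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f(p,q)$ be the minimum of $\sum_e|e|^\kappa$ over all paths from $p$ to $q$ in the Yao-Yao graph. This function satisfies the triangle inequality. We prove $f(u,v)\le t|uv|^\kappa$ by induction on $|uv|$. Scale so that $|uv|=1$, and assume the bound for all closer pairs. For coincident points it is trivial.

\medskip\noindent\textbf{A sequence of pairs.}
Let $(a_0,b_0)=(u,v)$, and write $r_i=|a_ib_i|$. While $r_i\ge1-\rho$, let $\ov{a_ix}$ be the Yao edge in the cone at $a_i$ containing $b_i$, and take one of two steps.
\begin{itemize}
\item If $|a_ix|\le r_i/2$, set $(a_{i+1},b_{i+1})=(x,b_i)$. By~\eqref{eq:yao}, $r_i-r_{i+1}\ge|a_ix|/2$.
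\item Otherwise, let $\ov{wx}$ be the edge kept in the cone at $x$ containing $a_i$; possibly $w=a_i$. Set $(a_{i+1},b_{i+1})=(a_i,w)$. Applying~\eqref{eq:yao} at $x$ and at $a_i$ gives
\[
r_{i+1}\le|a_ix|-|wx|/2,\qquad|xb_i|\le r_i-|a_ix|+\theta.
\]
\end{itemize}
In both cases $r_{i+1}<r_i$, and
\begin{equation}\label{eq:move}
|a_ia_{i+1}|\le2(r_i-r_{i+1}),\qquad|b_ib_{i+1}|\le2(r_i-r_{i+1})+\theta.
\end{equation}
The point set is finite, so there is an index $s$ with $r_s\ge1-\rho>r_{s+1}$. We connect $u$ to $a_s$, then $a_s$ to $b_s$, and then $b_s$ to $v$.

\medskip\noindent\textbf{From $u$ to $a_s$.}
By~\eqref{eq:move}, $|ua_s|\le2\rho<1$. Hence $f(u,a_s)\le4t\rho^\kappa$.

\medskip\noindent\textbf{From $a_s$ to $b_s$.}
Step $s$ connects these points either through the pairs $(a_s,x)$ and $(x,b_s)$, or through the pair $(a_s,w)$, the graph edge $wx$ of length at most $1$, and the pair $(x,b_s)$. In both cases one pair has length $r_{s+1}<1-\rho$, and the other has length at most $1/2+\theta\le1-\rho$. The two lengths sum to at most $1+\theta\le1+\rho$. By convexity, their $\kappa$-th powers sum to at most $(1-\rho)^\kappa+(2\rho)^\kappa$. Therefore
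\[
f(a_s,b_s)\le1+t(1-\rho+4\rho^\kappa).
\]

\medskip\noindent\textbf{From $v$ to $b_s$.}
Divide the directions into at most $7/\theta$ arcs of length at most $\theta$. Classify each index $i\le s$ by the arc containing the direction of $b_i-a_i$. If $i\le i'$ are in the same class, then by~\eqref{eq:move},
\[
|b_ib_{i'}|\le|a_ia_{i'}|+(r_i-r_{i'})+\theta\le3(r_i-r_{i'})+\theta.
\]
Start at index $0$. From an index $i<s$, jump to $\min\{i'+1,s\}$, where $i'\le s$ is the last index in the class of $i$. No two jumps start in the same class, so we reach $s$ in at most $7/\theta$ jumps.

A jump during which $r$ drops by $\Delta$ moves $b$ by at most $3\Delta+2\theta<1$, and the drops sum to at most $\rho$. Using the induction hypothesis and $(y+z)^\kappa\le2y^\kappa+2z^\kappa$, we get
\[
f(v,b_s)\le t\Bigl(2(3\rho)^\kappa+\frac{14}{\theta}(2\theta)^\kappa\Bigr)\le t\,(18\rho^\kappa+56\theta^\varepsilon).
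\]

Adding the three bounds and using~\eqref{eq:const},
\[
f(u,v)\le1+t\,(1-\rho+26\rho^\kappa+56\theta^\varepsilon)\le1+t\,(1-\rho/2)=t.
\]
This completes the induction.

Finally, a path attaining $f(u,v)$ has fewer than $n$ edges. By H\"older's inequality, its length is at most $n^{1-1/\kappa}f(u,v)^{1/\kappa}\le tn^\varepsilon|uv|$.
\end{proof}

\end{document}
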